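\documentclass{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\G}{G_{\infty}}
\newcommand{\su}{\subsection*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notationassumption}[theorem]{Notation and Assumptions}
\numberwithin{equation}{section}

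\begin{document}

\title{Diophantine Definability and Decidability in Finite Extensions of Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shlapentokh proved that $\Z$ is Diophantine over certain ``big'' subrings of an abelian extension of $\Q$ with finitely many ramified primes, provided that the ramification degree of $2$ is finite. We prove this for \emph{every finite extension} of an abelian field with finitely many ramified primes, with no condition at $2$. In particular we treat $K(\mu_{N^\infty})$ for all number fields $K$ and all $N$. The density of the inverted primes can be zero or arbitrarily close to one. For fields of infinite degree we also determine all Diophantine sets over these big rings: they are the recursively enumerable sets stable under an open subgroup of the Galois group. The proofs use no information about Mordell--Weil groups or class groups in the infinite extension.
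\end{abstract}

\maketitle

\section{\bf Introduction}

Hilbert's Tenth Problem (HTP) asked for a procedure deciding whether a polynomial equation with integer coefficients is solvable in integers. Davis, Putnam, Robinson and Matiyasevich showed that there is none, by proving that every recursively enumerable subset of $\Z^m$ is Diophantine (see \cite{Da}). We call this the DPRM theorem. The usual way of carrying it over to another ring rests on the following notion.

\begin{definition}
Let $R$ be a ring. A set $D\subset R^m$ is \emph{Diophantine} over $R$ if there is a polynomial $f(\bar t,\bar x)$ over $R$ such that $D$ consists of those $\bar t\in R^m$ for which $f(\bar t,\bar x)=0$ is solvable in $R$. We call $f$ a \emph{Diophantine definition} of $D$. For the rings considered here, finite systems of equations define the same sets as single equations.
\end{definition}

If $\Z$ is Diophantine over $R$, then HTP is undecidable over $R$. For a field $F$ of algebraic numbers and a set $\calV$ of rational primes, let $O_{F,\calV}$ be the integral closure in $F$ of $\Z[1/\calV]=\Z[1/p: p\in\calV]$. Following \cite{Sh07}, we call this ring ``small'' if $\calV$ is finite and ``big'' otherwise.

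In \cite{Sh07} Shlapentokh defined $\Z$ over big subrings of the extensions of degree $2$ of totally real number fields. For number fields much more is now known. Koymans and Pagano \cite{KP}, and Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}, defined $\Z$ over every ring of integers. After the work of OpenAI on HTP over $\Q$ \cite{OAI}, Bhargava and Burungale proved that $\Z$ is Diophantine over $\Q$ and over every totally real number field \cite{BB1,BB2}. A later version of \cite{BB2} covers all number fields, using the proof of the $abc$ conjecture announced by OpenAI.

The other main result of \cite{Sh07} concerns an abelian extension $A_\infty$ of $\Q$ with finitely many ramified primes. There $\Z$ is defined over the integral closure of any ring of $\calS$-integers with $\calS$ finite and non-empty. If the ramification degree of $2$ is finite, $\Z$ is also defined over some big rings, with the density of the inverted primes approaching $1/2$. Rings of integers and further big rings were treated later in \cite{Sh09}, and the results for rings of integers were generalized by Mazur, Rubin and Shlapentokh \cite{MRS}.

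These definitions all start from an algebraic group whose points form a group of finite positive rank over the infinite extension. In \cite{Sh07} the group is a torus, and the field must have degree at most $2$ over a totally real field. In \cite{Sh09,MRS} it is an abelian variety, supplied over $A_\infty$ by theorems of Kato, Ribet and Rohrlich. To our knowledge no such group is available over $K(\mu_{N^\infty})$ for a general number field $K$ and a general integer $N$. In this paper we do without one, and so pass from extensions of degree $2$ to all finite extensions. Our main results are the following.

\su{Theorem A}
Let $A_\infty$ be an abelian extension of $\Q$ with finitely many ramified primes, and let $\G$ be any finite extension of $A_\infty$. For every $\varepsilon>0$ there are recursive sets of primes $\calW\subset\calV$, with $\calW$ of natural density $0$ and $\calV$ of natural density greater than $1-\varepsilon$, and one polynomial over $\Z$ which is a Diophantine definition of $\Z$ over every ring $R$ satisfying
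\[
\Z[1/\calW]\subset R\subset O_{\G,\calV}.
\]
In particular, HTP is undecidable over each of these rings.

\su{Theorem B}
Let $\G$ be as in Theorem A and of infinite degree. Let $\calW$ be a recursively enumerable set of primes containing a set of primes $p\equiv 1 \bmod 4$ of positive upper density. Assume that the number of factors of $p$ in $\G$ is bounded for $p\in\calW$. Then a subset of $O_{\G,\calW}^m$ is Diophantine over $O_{\G,\calW}$ if and only if it is recursively enumerable and stable under $\Gal(\G/K)$ for some number field $K$ over which $\G$ is Galois. In particular, $\Z$ and the ring of integers of $\G$ are Diophantine over $O_{\G,\calW}$.

\su{Theorem C}
Let $K$ be a number field containing $i=\sqrt{-1}$, let $K_\infty$ be any totally real field of infinite degree, and let $\G=KK_\infty$. Let $\calV$ be a set of rational primes such that every prime of $K$ above $\calV$ has just one factor in $\G$. If the primes $p\equiv1\bmod 4$ in $\calV$ have positive upper density, then $\Z$ is Diophantine over $O_{\G,\calV}$.

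\medskip

The new ingredient is Proposition \ref{prop:rigid}. It says that in a finite extension of a totally real field, an element $x$ satisfying a fixed congruence is determined, up to boundedly many choices, by the divisors of the elements $1+\lambda x$, where $\lambda$ runs over a fixed square of Gaussian integers. If these divisors involve only primes that do not split in $\G/K$, they are Galois invariant, and so $x$ lies in a fixed number field. Constellations of Gaussian primes provide enough such $x$ to write every integer as a quotient of two of them.

Several of our tools come from earlier work. That units of CM fields are real up to roots of unity has long been used in this subject; see \cite{DL,Sh07}. Patterns of primes were brought to HTP in \cite{KP}, and the constellation theorem we use is also applied in \cite{BB2}. The descent inside a number field in Section \ref{sec:nf} adapts the method of Poonen \cite{Po} and Shlapentokh \cite{Sh08}. The three recent results on which we rely are stated in Section \ref{sec:prelim}; none of them depends on the $abc$ conjecture.

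We do not reach the field $\G$ itself, and our method gives nothing new for small rings. See Remark \ref{rem:limits}.

\section{\bf Preliminary Results.}
\label{sec:prelim}

All fields of algebraic numbers are taken inside the algebraic closure $\tilde\Q\subset\C$ of $\Q$. We say that a rational prime $p$ \emph{does not split in} $F/K$ if every prime of $K$ above $p$ has exactly one factor in $F$. The next notion lets us treat many rings with the same equations.

\begin{definition}
Let $R_0\subset R_1\subset\tilde\Q$ be rings with $R_0\subset\Q$, and let $X\subset\tilde\Q$. We say that $(R_0,R_1)$ \emph{confines $\Z$ to $X$} if there is a finite system of equations over $\Z$ in unknowns $t,\bar x$ such that
\begin{itemize}
\item for every $t\in\Z$ the system has a solution $\bar x$ in $R_0$;
\item every solution $(t,\bar x)$ in $R_1$ has $t\in X$.
\end{itemize}
\end{definition}

If $X=\Z$, the system defines $\Z$ over every ring between $R_0$ and $R_1$.

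\begin{proposition}
\label{prop:formal}
The following statements hold.
\begin{enumerate}
\item If $(R_0,R_1)$ confines $\Z$ to $X$ and to $Y$, then it confines $\Z$ to $X\cap Y$.
\item If $(R_0,R_1)$ confines $\Z$ to a ring $R_2$, and $(\Z,R_2)$ confines $\Z$ to $X$, then $(R_0,R_1)$ confines $\Z$ to $X$.
\item Let $E$ be a number field with $O_E\subset R_1$. In the definition we may allow coefficients in $O_E$ and, for $t\in\Z$, solutions in $R_0[O_E]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), impose both systems. For (2), take the second system and require each of its unknowns, including $t$, to satisfy a copy of the first. For (3), let $\{\omega_j\}$ be an integral basis of $E$. Replace each auxiliary unknown by a sum $\sum_j x_j\omega_j$, write each equation as $\sum_j f_j\omega_j=0$ with $f_j$ over $\Z$, and impose all the equations $f_j=0$. A solution of the new system in $R_1$ gives a solution of the old one. A solution of the old system in $R_0[O_E]$ with $t\in\Z$ gives a solution of the new one in $R_0$, since $R_0\subset\Q$.
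\end{proof}

The condition $y\neq0$ will be expressed by a device of Denef \cite{De80}.

\begin{proposition}
\label{prop:nonzero}
Let $q,q'$ be distinct primes outside $\calV$. The equation $(qu-1)(q'v-1)=yw$ has no solution with $y=0$ in any ring $O_{F,\calV}$. If $E$ is a number field and $y\in O_E$ is non-zero, it has a solution in $O_E$.
\end{proposition}

\begin{proof}
Neither $q$ nor $q'$ is invertible in $O_{F,\calV}$. For the second claim write $yO_E=\mathfrak a\mathfrak b$ with $\mathfrak a$ prime to $q$ and $\mathfrak b$ prime to $q'$, and solve $qu\equiv1 \bmod\mathfrak a$ and $q'v\equiv1\bmod\mathfrak b$.
\end{proof}

We now state the three results quoted in the proofs.

\begin{theorem}[Zywina \cite{Zy}]
\label{thm:zywina}
For every quadratic extension $E/E'$ of number fields there is an elliptic curve over $E'$ having rank one over both $E'$ and $E$.
\end{theorem}

\begin{theorem}[Bhargava and Burungale {\cite[Corollary 1.1(1)]{BB2}}]
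\label{thm:bb}
Let $E^+$ be a totally real number field. There is a polynomial $f(t,\bar x)$ over $\Z$ such that every zero of $f$ over $E^+$ has $t\in\Z$, and every $t\in\Z$ extends to a zero over $\Z$. In other words, $(\Z,E^+)$ confines $\Z$ to $\Z$.
\end{theorem}

\begin{theorem}[Kai, Mimura, Munemasa, Seki and Yoshino \cite{KMMSY}]
\label{thm:const}
Let $\mathcal A$ be a set of Gaussian primes of positive upper density relative to all Gaussian primes, counted in squares centered at the origin. For every finite $\Sigma\subset\Z[i]$ there are $\alpha\in\Z[i]$ and $k\in\Z_{>0}$ with $\alpha+k\Sigma\subset\mathcal A$.
\end{theorem}

For the set of all Gaussian primes the last theorem is due to Tao \cite{Tao}.

\begin{definition}
A set $\calW$ of rational primes is \emph{rich} if for every finite $\Sigma\subset\Z[i]$ there are $\alpha\in\Z[i]$ and $k\in\Z_{>0}$ such that all elements of $\alpha+k\Sigma$ are units of $\Z[i][1/\calW]$.
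\end{definition}

A rich set is non-empty, and every set containing a rich set is rich.

\begin{proposition}
\label{prop:rich}
Let $\calU$ be a set of primes in which the primes $p\equiv1\bmod4$ have positive upper density. Then $\calU$ is rich. If $\calU$ is recursive and $g:\Z_{>0}\to\Z_{\geq 0}$ is recursive, non-decreasing and unbounded, then $\calU$ has a recursive rich subset with at most $g(X)$ elements up to $X$ for every $X$.
\end{proposition}

\begin{proof}
The Gaussian primes above the primes $p\equiv 1\bmod 4$ of $\calU$ with $p\leq X$ lie in the square with vertices $(\pm1\pm i)\sqrt X$. This square contains $O(X/\log X)$ Gaussian primes in all. Hence Theorem \ref{thm:const} applies, and it still applies after finitely many primes are removed from $\calU$.

Let $\Sigma_m=\{a+bi\in\Z[i]:|a|,|b|\leq m\}$ and compute $X_1<X_2<\cdots$ with $g(X_m)\geq\sum_{j\leq m}|\Sigma_j|$. For each $m$, search for a set $\alpha+k\Sigma_m$ of Gaussian primes lying above primes of $\calU$ greater than $X_m$. The rational primes so obtained form a rich set with the required counting function. It is recursive because $p$ can be used only at the stages $m$ with $X_m<p$.
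\end{proof}

\section{\bf Unit Equations over Finite Extensions of Totally Real Fields.}
\label{sec:units}

In this section we show that the solutions of a certain system of unit equations lie in a number field.

\begin{notationassumption}
\label{not:main}
The following notation is used in the rest of the paper.
\begin{itemize}
\item Let $\Q^{\rm tr}$ be the field of all totally real numbers and let $M=\Q^{\rm tr}(i)$. The field $M$ is Galois over $\Q$ and contains all roots of unity. Complex conjugation commutes with every automorphism of $M$.
\item Let $K$ be a number field containing $i$, and let $n=[KM:M]$.
\item Let $\G$ be an infinite extension of $K$ contained in $KM$. Assume that some prime does not split in $\G/K$.
\item For a number field $L$ with $K\subset L\subset\G$, let $L^*$ be the compositum of all extensions of $L$ of degree at most $n$ inside $\G$. This is a number field by Lemma \ref{le:subfields}.
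\item Let $\Lambda=\{a+bi\in\Z[i]: 0\leq a,b\leq 4n\}$.
\item For $x\in KM$ let $x_1,\ldots,x_n$ be its images under the $M$-embeddings of $KM$, and put
\[
N_x(T)=\prod_{j=1}^n(1+x_jT)\in M[T].
\]
Thus $N_x(\lambda)={\mathbf N}_{KM/M}(1+\lambda x)$ for $\lambda\in\Lambda$.
\item Let $q\geq3$ be a prime. For $x,y\in\tilde\Q$ we write $x\equiv y\bmod q$ if $(x-y)/q$ is integral at all primes above $q$.
\end{itemize}
\end{notationassumption}

\begin{lemma}
\label{le:real}
If $u\in M$ is an integral unit and $u\equiv1\bmod q$, then $u$ is real.
\end{lemma}

\begin{proof}
The element $\zeta=u/\bar u$ is an algebraic integer, all its conjugates have absolute value $1$, and $\zeta\equiv1\bmod q$. Hence $(\zeta-1)/q$ is an algebraic integer whose conjugates have absolute value at most $2/q<1$. It is therefore zero.
\end{proof}

\begin{proposition}
\label{prop:rigid}
Let $x,x'\in KM$ satisfy $x\equiv x'\equiv0\bmod q$. Suppose that $(1+\lambda x')/(1+\lambda x)$ is an integral unit for every $\lambda\in\Lambda$. Then $x'$ is one of $x_1,\ldots,x_n$.
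\end{proposition}

\begin{proof}
For $\lambda\in\Lambda$ the quotient $N_{x'}(\lambda)/N_x(\lambda)$ is the norm of an integral unit, so it is an integral unit of $M$. All conjugates of $x$ and $x'$ are congruent to $0$ modulo $q$, so this unit is congruent to $1$. By Lemma \ref{le:real} it is real. Thus $N_{x'}(\lambda)\overline{N_x(\lambda)}\in\R$ for all $\lambda\in\Lambda$, and Lemma \ref{le:grid} gives $N_{x'}=N_x$. Hence $x$ and $x'$ have the same characteristic polynomial over $M$.
\end{proof}

\begin{corollary}
\label{cor:descent}
Let $L$ be a number field with $K\subset L\subset\G$, and let $\calU$ be a set of primes not splitting in $\G/L$. Let $x\in\G$ satisfy $x\equiv0\bmod q$, and suppose that $1+\lambda x$ is a unit of $O_{\G,\calU}$ for all $\lambda\in\Lambda$. Then $x\in L^*$.
\end{corollary}

\begin{proof}
Let $\sigma\in\Gal(\tilde\Q/L)$. Then $\sigma x\in KM$ and $\sigma x\equiv0\bmod q$. Let $w$ be a valuation of $\tilde\Q$ extending $\ord_p$. If $p\notin\calU$, then $w(1+\lambda x)=w(1+\lambda\sigma x)=0$. If $p\in\calU$, then $w$ and $w\circ\sigma$ agree on $L$, and hence on $\G$. Since $\sigma$ fixes $\lambda$, we again have $w(1+\lambda x)=w(1+\lambda\sigma x)$.

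Therefore $(1+\lambda\sigma x)/(1+\lambda x)$ is an integral unit for all $\lambda\in\Lambda$. By Proposition \ref{prop:rigid} there are at most $n$ possibilities for $\sigma x$, so $[L(x):L]\leq n$.
\end{proof}

\section{\bf Bounds and Diophantine Definability over Number Fields.}
\label{sec:nf}

Corollary \ref{cor:descent} will bring us down to a number field. Here we descend from a number field to $\Z$. The method is that of \cite{Po,Sh08}. We give the details because we need solutions in $\Z$, and because we wish to use \cite{BB2} only for totally real fields.

\begin{notationassumption}
\label{not:nf}
In this section we use the following data.
\begin{itemize}
\item Let $E$ be a Galois number field of degree $d$ containing $i$.
\item Let $\calV$ be a non-empty set of primes, and let $q,q'$ be distinct primes outside $\calV$.
\item Let $P\in O_E[T]$ be monic, separable and non-constant. Assume that $P$ has no root in the completion $E_\pp$ for any prime $\pp$ above $\calV$.
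\item Let $J$ be an integer greater than $2+2\rho$, where $\rho$ bounds the absolute values of the roots of all conjugates of $P$.
\item Let $h$ be the absolute logarithmic height. For $z\in E^\times$ put
\[
h_\calV(z)=\frac1d\sum_{\pp\text{ not above }\calV}\max(0,\ord_\pp z)\log{\mathbf N}\pp,
\]
so that $h_\calV(z)\leq h(z)$.
\item For $y\in E^\times$ and $z\in E$, write $y\preceq z$ if $\ord_\pp z\geq\ord_\pp y$ for all $\pp$ with $\ord_\pp y>0$. Write $y\preceq_\calV z$ if this holds for all such $\pp$ not above $\calV$.
\end{itemize}
\end{notationassumption}

\begin{lemma}
\label{le:height}
There is a positive integer $C$ such that for all $x\in E$,
\[
h(x)\leq C+\max_{0\leq\nu\leq d}h_\calV(P(x+\nu J)).
\]
\end{lemma}

\begin{proof}
Let $\phi:E\to\C$ be an embedding. If $|\phi(P(x+\nu J))|<1$, then $|\phi(x)+\nu J|<1+\rho$, and this can hold for at most one $\nu$. So for some $\nu\in\{0,\ldots,d\}$ all conjugates of $z=P(x+\nu J)$ have absolute value at least $1$. Then
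\[
h(z)=h(1/z)=\frac1d\sum_\pp\max(0,\ord_\pp z)\log{\mathbf N}\pp.
\]
Let $\pp$ lie above $\calV$. If $\pp$ does not divide the discriminant of $P$, then $\ord_\pp z\leq0$ by Hensel's lemma. At each of the finitely many other primes above $\calV$, the function $\ord_\pp P$ is bounded above on $E_\pp$, by compactness of the valuation ring. Hence $h(z)\leq h_\calV(z)+O(1)$. Finally, $h(z)=h(x)\deg P+O(1)$.
\end{proof}

\begin{lemma}
\label{le:div}
For $y\in E^\times$ and $z\in E$ consider the equations
\begin{equation}
\label{eq:div}
1-a=by,\qquad az=b'y.
\end{equation}
If $y\preceq z$, they have a solution $a,b,b'\in O_E$. If they have a solution in $O_{E,\calV}$, then $y\preceq_\calV z$.
\end{lemma}

\begin{proof}
If $y\preceq z$, the numerator ideal of $y$ is prime to the denominator ideal of $z/y$. Choose $a$ congruent to $1$ modulo the first ideal and to $0$ modulo the second. Conversely, if $\pp$ is not above $\calV$ and $\ord_\pp y>0$, the first equation gives $\ord_\pp a=0$, and the second gives $\ord_\pp z\geq\ord_\pp y$.
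\end{proof}

\begin{proposition}
\label{prop:nf}
The pair $(\Z,O_{E,\calV})$ confines $\Z$ to $\Z$.
\end{proposition}

\begin{proof}
Let $c\in\Gal(E/\Q)$ be a complex conjugation and let $E^c$ be its fixed field. We first confine $\Z$ to $E^c$. By Proposition \ref{prop:formal}(3) we may use coefficients and solutions in $O_E$. By Proposition \ref{prop:nonzero} we may also use unknowns ranging over $E$, written as fractions.

By Theorem \ref{thm:zywina} there are an elliptic curve $\calE$ over $E^c$ of positive rank and an integer $m>0$ with $m\calE(E)\subset\calE(E^c)$. Fix an integral Weierstrass equation with coordinates $X,Y$, and put $\tau=-X/Y$. Let $\calT$ be the set of values of $\tau$ at the affine points of $m\calE(E)$ with $XY\neq0$. Then $\calT$ is Diophantine over $E$ and consists of non-zero elements of $E^c$. Fix an integer $e$ with $e\log q>2C+\log2$. We require of $t$ that either $t=0$, or there are $y,y_1,y_2\in\calT$ with
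\begin{equation}
\label{eq:vertical}
q^e\preceq y,\qquad P(t+\nu J)\preceq y\quad(0\leq\nu\leq d),\qquad y^3\preceq t-y_2/y_1,
\end{equation}
each relation being expressed by equations (\ref{eq:div}).

Let $t$ be a non-zero integer, let $Q\in m\calE(E)$ have infinite order, and put $Q_j=j!\,Q$. For every $\pp$ the group $\calE(E_\pp)$ is profinite, so $Q_j$ tends to the origin. Multiplication by $t$ in the formal group is $t\tau+O(\tau^2)$. Hence
\[
\tau(Q_j)\to0,\qquad \tau(tQ_j)/\tau(Q_j)\to t
\]
in $E_\pp$. Once its left side is fixed, a relation $\preceq$ concerns only finitely many primes. So we can satisfy the first two conditions of (\ref{eq:vertical}) with $y=\tau(Q_j)$ for large $j$, and then the third with $y_1=\tau(Q_k)$ and $y_2=\tau(tQ_k)$ for large $k$. By Lemma \ref{le:div} the equations are solvable in $O_E$.

Conversely, suppose the equations are solved in $O_{E,\calV}$ with $t\neq 0$. Then (\ref{eq:vertical}) holds with $\preceq_\calV$ in place of $\preceq$. Hence $h_\calV(y)\geq e\log q$, and $h(t)\leq h_\calV(y)+C$ by Lemma \ref{le:height}. Since $c$ fixes $y,y_1,y_2$ and permutes the primes not above $\calV$, we also have $y^3\preceq_\calV ct-y_2/y_1$. So $y^3\preceq_\calV t-ct$. If $t\neq ct$, then
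\[
3h_\calV(y)\leq h(t-ct)\leq2h(t)+\log2\leq2h_\calV(y)+2C+\log2,
\]
contrary to the choice of $e$. Thus $t\in E^c$.

The intersection $E^+$ of the fields $E^c$ is totally real, and by Proposition \ref{prop:formal}(1) our pair confines $\Z$ to $E^+$. Theorem \ref{thm:bb} and Proposition \ref{prop:formal}(2) complete the proof.
\end{proof}

\section{\bf Diophantine Definability and Decidability in Big Subrings of Finite Extensions of Totally Real Fields.}
\label{sec:general}

We now combine the two preceding sections.

\begin{notationassumption}
\label{not:general}
We add the following to Notation and Assumptions \ref{not:main}.
\begin{itemize}
\item Let $\calV$ be a set of primes not splitting in $\G/K$, and let $\calW\subset\calV$ be rich.
\item Let $E$ be the Galois closure of $K^*$ over $\Q$, and let $d=[E:\Q]$.
\item Let $\theta\in\G$ be an algebraic integer with $[K(\theta):K]>d$, and let $P$ be its minimal polynomial over $K$.
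\item Let $q,q'$ be distinct odd primes splitting completely in $K(\theta)/\Q$. They lie outside $\calV$.
\end{itemize}
\end{notationassumption}

At a prime of $K$ above $\calV$ the polynomial $P$ remains irreducible over the completion, because the prime has only one factor in $K(\theta)$. As $\deg P>d$, it has no root in any completion of $E$ above $\calV$. So Notation and Assumptions \ref{not:nf} are satisfied.

\begin{proposition}
\label{prop:confine}
The pair $(\Z[1/\calW],O_{\G,\calV})$ confines $\Z$ to $O_{K^*,\calV}$.
\end{proposition}

\begin{proof}
Consider the following system over $\Z[i]$, with $b\neq0$ expressed as in Proposition \ref{prop:nonzero}:
\begin{equation}
\label{eq:main}
b\neq0,\qquad (a+q\lambda b)u_\lambda=1,\qquad(a+q\lambda tb)v_\lambda=1\qquad(\lambda\in\Lambda).
\end{equation}
Suppose it holds in $O_{\G,\calV}$. Taking $\lambda=0$ we see that $a$ is a unit. Put $x=qb/a$. Since $q\notin\calV$, we have $x\equiv tx\equiv0\bmod q$. All the elements $1+\lambda x$ and $1+\lambda tx$ are units of $O_{\G,\calV}$. By Corollary \ref{cor:descent} both $x$ and $tx$ lie in $K^*$. As $x\neq0$, we get $t\in K^*\cap O_{\G,\calV}=O_{K^*,\calV}$.

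Now let $t\in\Z$. Apply the definition of a rich set to $\Sigma=q\Lambda\cup qt\Lambda$, and put $a=\alpha$ and $b=k$. This solves (\ref{eq:main}) in $\Z[i][1/\calW]$. It remains to apply Proposition \ref{prop:formal}(3) to the field $\Q(i)$.
\end{proof}

\begin{theorem}
\label{thm:general}
There is a polynomial over $\Z$ which is a Diophantine definition of $\Z$ over every ring $R$ with $\Z[1/\calW]\subset R\subset O_{\G,\calV}$. Consequently HTP is undecidable over every such ring.
\end{theorem}

\begin{proof}
Since $O_{K^*,\calV}\subset O_{E,\calV}$, Propositions \ref{prop:confine}, \ref{prop:nf} and \ref{prop:formal}(2) show that $(\Z[1/\calW],O_{\G,\calV})$ confines $\Z$ to $\Z$.

To obtain a single equation, let $r>n$ be an odd prime. If $\beta\in M$ satisfied $\beta^r=2$, then $\beta\bar\beta=\sqrt[r]{4}$ would be totally real. So $T^r-2$ is irreducible over $M$ and has no root in $KM$. Over $\G$ two equations $f=g=0$ are therefore equivalent to $f^r-2g^r=0$.
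\end{proof}

Theorem C follows by taking $\calW=\calV$ and using Proposition \ref{prop:rich}.

\begin{remark}
Theorem \ref{thm:general} does not assume that $\G$ is normal or finitely ramified. For example, build sets of primes and fields alternately. Given the finitely many primes chosen so far, take a real cyclic field $A_m$ of a new odd prime degree in which none of them splits (see the Appendix of \cite{Sh07}). Then choose a set $\alpha+k\Sigma_m$, with $\Sigma_m$ as in the proof of Proposition \ref{prop:rich}, of Gaussian primes above primes $p\equiv1\bmod4$ that are inert in $A_1,\ldots,A_m$. The chosen rational primes form a rich set and do not split in $\Q(i)A_1A_2\cdots/\Q(i)$. Infinitely many primes ramify in this field.
\end{remark}

\section{\bf Finite Extensions of Infinite Cyclotomic and Abelian Fields.}
\label{sec:cyclo}

In this section we prove Theorems A and B. We begin with the splitting of primes. For $N>1$ and $c\geq3$ let
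\[
\calV(N,c)=\{p:\ p^{2(\ell-1)}\not\equiv1\bmod\ell^c\text{ for every prime }\ell\mid N\}.
\]

\begin{lemma}
\label{le:factors}
The set $\calV(N,c)$ is defined by congruences and has natural density at least $1-4\sum_{\ell\mid N}\ell^{1-c}$. Every prime has finitely many factors in $\Q(\mu_{N^\infty})$, and the number of factors is bounded on $\calV(N,c)$.
\end{lemma}

\begin{proof}
The congruence $x^{2(\ell-1)}\equiv1\bmod\ell^c$ has at most $4(\ell-1)$ solutions, which gives the density.

If $p\nmid N$, its decomposition group in $\prod_{\ell\mid N}\Z_\ell^\times$ is topologically generated by $p$. Let $e=2\prod_{\ell\mid N}(\ell-1)$. Then $p^e$ lies in $\prod(1+2\ell\Z_\ell)$, a product of pro-$\ell$ groups for distinct $\ell$. So $p^e$ topologically generates the open subgroup $\prod(1+\ell^{a_\ell}\Z_\ell)$, where $a_\ell=\ord_\ell(p^e-1)$. For $p\in\calV(N,c)$ we have $a_\ell<c+\ord_\ell e$. For each of the finitely many $p\mid N$, the inertia group is $\Z_p^\times$ and the same argument applies to the other factors.
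\end{proof}

\begin{lemma}
\label{le:tower}
Let $\G$ be a finite extension of an infinite abelian field $A_\infty$ with finitely many ramified primes, and assume $i\in\G$. Let $\calV$ be a set of primes with a bounded number of factors in $\G$. Then for every sufficiently large number field $K\subset\G$ the following statements hold.
\begin{enumerate}
\item We have $i\in K$, and $\G$ is the compositum of $K$ with the cyclotomic $\Z_\ell$-extensions of $\Q$ for $\ell$ in a finite non-empty set $\calS$. In particular $\G\subset KM$ and $\Gal(\G/K)\cong\prod_{\ell\in\calS}\Z_\ell$.
\item No prime of $\calV$ splits in $\G/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Kronecker--Weber theorem $A_\infty\subset\Q(\mu_{N^\infty})$ for some $N$. So $\Gal(A_\infty/\Q)$ is the product of a finite group and of groups $\Z_\ell$ for distinct primes $\ell$. Since $\Q$ has only one $\Z_\ell$-extension, (1) holds for some number field $K_0$, and then for all larger ones. Let $B$ bound the number of factors. A decomposition group in $\Gamma_0=\Gal(\G/K_0)$ of a prime above $\calV$ has index at most $B$, so it contains the open subgroup $\Gamma_0^{B!}$. Hence (2) holds once $K$ contains the fixed field of this subgroup.
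\end{proof}

\begin{theorem}
\label{thm:cyclo}
Let $K_0$ be any number field, let $N>1$, and let $\G=K_0(\mu_{N^\infty})$. Let $\calV$ be a set of primes with a bounded number of factors in $\Q(\mu_{N^\infty})$, and let $\calW\subset\calV$ be rich. Then one polynomial over $\Z$ defines $\Z$ over every ring $R$ with $\Z[1/\calW]\subset R\subset O_{\G,\calV}$.
\end{theorem}

\begin{proof}
Enlarging $K_0$ only strengthens the statement, so assume $i\in K_0$. The number of factors in $\G$ is bounded on $\calV$. Apply Lemma \ref{le:tower} and Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The given field lies in some $K_0(\mu_{N^\infty})$ with $N>1$. Take $\calV=\calV(N,c)$, with $c$ so large that its density exceeds both $1-\varepsilon$ and $1/2$. By Proposition \ref{prop:rich} it has a recursive rich subset $\calW$ of density zero. Lemma \ref{le:factors} and Theorem \ref{thm:cyclo} now apply.
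\end{proof}

The sets $\calW$ and $\calV$ depend only on $N$ and $\varepsilon$, and $\calW$ can be made thinner than any prescribed recursive bound. We also record the result in the form used in \cite{Sh07}. There, for a set $\calW_A$ of primes of a number field $A$, the ring $O_{A,\calW_A}$ consists of the elements of $A$ integral outside $\calW_A$.

\begin{corollary}
Let $\G$ be a finite extension of an abelian field with finitely many ramified primes. For every number field $A\subset\G$ and every $\varepsilon>0$ there is a recursive set $\calW_A$ of primes of $A$, of natural density greater than $1-\varepsilon$, such that $\Z$ is Diophantine over the integral closure of $O_{A,\calW_A}$ in $\G$.
\end{corollary}

\begin{proof}
Take the primes above $\calV(N,c)$ for large $c$. Their density exists by the Chebotarev theorem, and the density of the remaining primes is at most $4[A:\Q]\sum_{\ell\mid N}\ell^{1-c}$.
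\end{proof}

We turn to the description of all Diophantine sets. Recursive enumerability refers to a fixed recursive presentation of $\tilde\Q$.

\begin{notationassumption}
\label{not:dprm}
For the next two statements we assume the following.
\begin{itemize}
\item Let $\G$ and $K$ be as in Lemma \ref{le:tower}, with $\calV=\calW$ rich and recursively enumerable. We keep Notation and Assumptions \ref{not:general} and the constants $J$ and $C$ of Section \ref{sec:nf}.
\item Let $\Gamma=\Gal(\G/K)$, and let $\sigma\in\Gal(\tilde\Q/K)$ restrict to a topological generator of $\Gamma$.
\item Let $R=O_{\G,\calW}$. By Lemma \ref{le:tower}(1) this ring has an effective enumeration $r_1,r_2,\ldots$.
\item For $y\in\Z_{>0}$ let $B(y)$ be the set of $x\in R$ such that all the elements
\[
1+q\lambda x\quad(\lambda\in\Lambda),\qquad P(x+\nu J)\quad(0\leq\nu\leq d)
\]
divide $y$ in $R$. This set is stable under $\Gamma$.
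\end{itemize}
\end{notationassumption}

\begin{lemma}
\label{le:finite}
Given $y$, one can compute a finite set of algebraic numbers containing $B(y)$.
\end{lemma}

\begin{proof}
Let $x\in B(y)$. If $x\in K^*$, then $h(x)\leq\log y+C$ by Lemma \ref{le:height}, and such $x$ can be listed. Assume now that $x\notin K^*$, and put $z=qx$.

We first locate $z$ in a number field. Let $s=\prod_{\ell\in\calS}\ell$, and let $K_m$ be the fixed field of $\Gamma^{s^m}$. A prime not splitting in $K_{m+1}/K_m$ does not split in $\G/K_m$, because a closed subgroup of $\prod_{\ell\in\calS}\Z_\ell$ mapping onto $\Z/s\Z$ is the whole group. Every prime has finitely many factors in $\G$. So we can find by search a field $L=K_m$ such that no prime dividing $y$ splits in $\G/L$. Corollary \ref{cor:descent}, applied to $\calW$ together with these primes, gives $z\in L^*\subset K_{m+n}$.

Next, $N_z$ and $N_{\sigma z}$ have no common root. Otherwise $z$ and $\sigma z$ would be conjugate over $M$, and so $N_z=N_{\sigma z}=\sigma(N_z)$. Then $N_{\sigma^jz}=N_z$ for all $j$, so $z$ would have at most $n$ conjugates over $K$ and would lie in $K^*$.

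For $\lambda\in\Lambda$ put
\[
u_\lambda=\frac{N_{\sigma z}(\lambda)}{N_z(\lambda)}={\mathbf N}_{KM/M}\left(\frac{1+\lambda\sigma z}{1+\lambda z}\right),\qquad\alpha_\lambda=u_\lambda/\bar u_\lambda.
\]
As in Corollary \ref{cor:descent}, the quotient $(1+\lambda\sigma z)/(1+\lambda z)$ has valuation $0$ above $\calW$. At any other non-archimedean valuation $w$, its numerator and denominator have valuations between $0$ and $w(y)$. Since $y$ is rational, it follows that $|w(\alpha_\lambda)|\leq2n\,w(y)$ for all $w$. Hence $y^{2n}\alpha_\lambda$ is an algebraic integer. All its conjugates have absolute value $y^{2n}$, and it lies in the Galois closure of $K_{m+n}$ over $\Q$. So the tuple $(\alpha_\lambda)$ belongs to a finite set which we can compute.

Fix a tuple in this set. Consider the pairs $(U,V)$ of coprime polynomials in $\C[T]$ of degree at most $n$, with $U(0)=V(0)=1$ and no zeros on $\Lambda$, such that
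\[
U(\lambda)\overline{V(\lambda)}=\alpha_\lambda\overline{U(\lambda)}V(\lambda)\qquad(\lambda\in\Lambda).
\]
If $(U,V)$ and $(U_1,V_1)$ are two such pairs, then $(UV_1)(\lambda)\overline{(U_1V)(\lambda)}$ is real on $\Lambda$. Lemma \ref{le:grid} gives $UV_1=U_1V$, and so the pairs are equal. Our conditions are first-order conditions over $\R$, with algebraic parameters, on the real and imaginary parts of the coefficients. Tarski's decision procedure therefore tells us whether the pair exists, and finds it if it does. For the tuple attached to $z$ the pair is $(N_{\sigma z},N_z)$, and $-1/z$ is a root of its second member. This leaves a computable finite list of possibilities for $x$.
\end{proof}

In the next proof we test whether $f(x)=0$ by means of the divisibility $x-a\mid f(a)$. Divisibility conditions of this kind go back to Denef's work on polynomial rings \cite{De78}.

\begin{proposition}
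\label{prop:orbits}
The set $\{(x,e)\in R\times\Z_{>0}: x\in\Gamma r_e\}$ is Diophantine over $R$.
\end{proposition}

\begin{proof}
Let $H=K^*(\theta)$. Since $\G/K$ is abelian, $H$ is Galois over $K$ and contains all roots of $P$. By Theorem \ref{thm:general} the set $\Z$ is Diophantine over $R$. Writing elements of $H$ in an integral basis with a common denominator and applying the DPRM theorem, we see that every recursively enumerable subset of $(H\cap R)^m$ is Diophantine over $R$. This takes care of the pairs $(x,e)$ with $r_e\in H$.

Suppose $r=r_e\notin H$. The elements $1+q\lambda r$ and $P(r+\nu J)$ are non-zero, so we can compute $y\in\Z_{>0}$ with $r\in B(y)$. Let $f\in(K\cap R)[T]$ be the minimal polynomial of $r$ over $K$. Compute the finite set of Lemma \ref{le:finite}, and let $\xi_1,\ldots,\xi_k$ be those of its elements which are not roots of $f$.

Choose distinct primes $p_1,\ldots,p_k$ such that $p_j$ splits completely in $H(\xi_j)$, the element $\xi_j$ is integral above $p_j$, and $f(\xi_j)$ is a unit above $p_j$. Since $H\neq K$, no $p_j$ is in $\calW$. Choose a prime $\pp_j$ of $H(\xi_j)$ above $p_j$, and an integer $a$ with $a\equiv\xi_j\bmod\pp_j$ for all $j$. Put $b=f(a)\in K\cap R$. We claim that
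\begin{equation}
\label{eq:orbit}
\Gamma r=\{x\in B(y):\ x-a\text{ divides }b\text{ in }R\}.
\end{equation}
The left side is contained in the right, since $b=\prod_{x\in\Gamma r}(a-x)$. An element of the right side outside $\Gamma r$ would be some $\xi_j$. As $p_j\notin\calW$, the prime $\pp_j$ would then divide $b$. But $b\equiv f(\xi_j)\not\equiv0\bmod\pp_j$. This proves (\ref{eq:orbit}).

The triple $(y,a,b)$ was computed from $e$. So the quadruples $(e,y,a,b)$ form a recursively enumerable subset of $(H\cap R)^4$, which is Diophantine. The conditions in (\ref{eq:orbit}) are finitely many divisibilities, and the proposition follows.
\end{proof}

In view of Proposition \ref{prop:rich}, the following theorem contains Theorem B.

\begin{theorem}
\label{thm:dprm}
Let $\G$ be a finite extension of an infinite abelian field with finitely many ramified primes. Let $\calW$ be a rich, recursively enumerable set of primes with a bounded number of factors in $\G$, and let $R=O_{\G,\calW}$. A set $D\subset R^m$ is Diophantine over $R$ if and only if it is recursively enumerable and stable under $\Gal(\G/K)$ for some number field $K$ over which $\G$ is Galois.
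\end{theorem}

\begin{proof}
The conditions are necessary, because $R$ is recursively enumerable and the coefficients of a Diophantine definition lie in a number field.

For the converse we may assume that $i\in\G$. Indeed, otherwise
\[
O_{\G(i),\calW}=\{(a+bi)/2:\ a,b\in R,\ a^2+b^2\in4R\},
\]
so equations over this ring can be rewritten as equations over $R$. Enlarging $K$, we may then assume that we are in the situation of Notation and Assumptions \ref{not:dprm} and that $D$ is stable under $\Gamma$.

For each $\bar r=(r_{e_1},\ldots,r_{e_m})\in D$, compute integers $s_1,\ldots,s_m$ such that the form $\sum s_jx_j$ is injective on the finite set $\Gamma r_{e_1}\times\cdots\times\Gamma r_{e_m}$. Compute also an index $e$ with $r_e=\sum s_jr_{e_j}$. Then $\bar x\in\Gamma\bar r$ if and only if
\[
x_j\in\Gamma r_{e_j}\quad(1\leq j\leq m),\qquad\sum_js_jx_j\in\Gamma r_e.
\]
The tuples $(e_1,\ldots,e_m,s_1,\ldots,s_m,e)$ so obtained form a recursively enumerable set of integer tuples, which is Diophantine over $R$. Since $D$ is the union of the orbits $\Gamma\bar r$, Proposition \ref{prop:orbits} shows that $D$ is Diophantine.
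\end{proof}

\begin{remark}
\label{rem:limits}
One would like to define $\Z$ over $O_{\G,\calV}$ for every set $\calV$, from the ring of integers to the field $\G$. We have not proved this, and each of our two hypotheses on the primes is essential to the method. The bound on the number of factors is what makes the divisors in Corollary \ref{cor:descent} invariant, and for $\G$ of infinite degree it excludes sets of density one. If $\calV$ is finite, the same corollary and the finiteness theorem for $\calS$-unit equations show that only finitely many $t$ satisfy (\ref{eq:main}).
\end{remark}

\section{\bf Appendix}

We collect here two elementary facts used above.

\begin{lemma}
\label{le:grid}
Let $U,V\in\C[T]$ have degree at most $2n$ and satisfy $U(0)=V(0)=1$. If $U(\lambda)\overline{V(\lambda)}$ is real for all $\lambda=a+bi\in\Z[i]$ with $0\leq a,b\leq4n$, then $U=V$.
\end{lemma}

\begin{proof}
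Let $\bar U$ and $\bar V$ be obtained by conjugating the coefficients. The polynomial
\[
U(X+iY)\bar V(X-iY)-V(X+iY)\bar U(X-iY)
\]
has degree at most $4n$ and vanishes on $\{0,\ldots,4n\}^2$, so it is zero. Substituting $X=T/2$ and $Y=T/(2i)$ gives $U(T)=V(T)$.
\end{proof}

\begin{lemma}
\label{le:subfields}
Let $F$ be an algebraic extension of a number field $L$, and suppose that some prime $\pp$ of $L$ has only one factor in $F$. Then for every $n$ the field $F$ contains only finitely many extensions of $L$ of degree at most $n$.
\end{lemma}

\begin{proof}
Embed $F$ over $L$ in an algebraic closure of $L_\pp$. For every finite extension $L_1$ of $L$ in $F$ we have $[L_1L_\pp:L_\pp]=[L_1:L]$. If $L_1L_\pp=L_2L_\pp$, then applying this to $L_1$, $L_2$ and $L_1L_2$ gives $L_1=L_2$. The claim follows because $L_\pp$ has finitely many extensions of degree at most $n$.
\end{proof}

\begin{thebibliography}{99}

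\bibitem{ABHS} L. Alp\"oge, M. Bhargava, W. Ho and A. Shnidman, \emph{Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field}, arXiv:2501.18774.

\bibitem{BB1} M. Bhargava and A. Burungale, \emph{A Diophantine definition of $\Z$ in $\Q$}, arXiv:2611.16130.

\bibitem{BB2} M. Bhargava and A. Burungale, \emph{Hilbert's tenth problem over totally real number fields}, arXiv:2612.08971, version of December 5, 2026. A later version is titled \emph{Hilbert's tenth problem over number fields}.

\bibitem{Da} M. Davis, \emph{Hilbert's tenth problem is unsolvable}, Amer. Math. Monthly 80 (1973), 233--269.

\bibitem{De78} J. Denef, \emph{Diophantine sets over $\Z[T]$}, Proc. Amer. Math. Soc. 69 (1978), 148--150.

\bibitem{De80} J. Denef, \emph{Diophantine sets over algebraic integer rings. II}, Trans. Amer. Math. Soc. 257 (1980), 227--236.

\bibitem{DL} J. Denef and L. Lipshitz, \emph{Diophantine sets over some rings of algebraic integers}, J. London Math. Soc. (2) 18 (1978), 385--391.

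\bibitem{KMMSY} W. Kai, M. Mimura, A. Munemasa, S. Seki and K. Yoshino, \emph{Constellations in prime elements of number fields}, arXiv:2012.15669.

\bibitem{KP} P. Koymans and C. Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.

\bibitem{MRS} B. Mazur, K. Rubin and A. Shlapentokh, \emph{Existential definability and diophantine stability}, J. Number Theory 254 (2024), 1--64.

\bibitem{OAI} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, 2026.

\bibitem{Po} B. Poonen, \emph{Using elliptic curves of rank one towards the undecidability of Hilbert's tenth problem over rings of algebraic integers}, in Algorithmic Number Theory (Sydney, 2002), Lecture Notes in Comput. Sci. 2369, Springer, 2002, 33--42.

\bibitem{Sh07} A. Shlapentokh, \emph{Diophantine definability and decidability in extensions of degree 2 of totally real fields}, J. Algebra 313 (2007), 846--896.

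\bibitem{Sh08} A. Shlapentokh, \emph{Elliptic curves retaining their rank in finite extensions and Hilbert's tenth problem for rings of algebraic numbers}, Trans. Amer. Math. Soc. 360 (2008), 3541--3555.

\bibitem{Sh09} A. Shlapentokh, \emph{Rings of algebraic numbers in infinite extensions of $\Q$ and elliptic curves retaining their rank}, Arch. Math. Logic 48 (2009), 77--114.

\bibitem{Tao} T. Tao, \emph{The Gaussian primes contain arbitrarily shaped constellations}, J. Anal. Math. 99 (2006), 109--176.

\bibitem{Zy} D. Zywina, \emph{Rank one elliptic curves and rank stability}, arXiv:2505.16960.

\end{thebibliography}

\end{document}
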